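# Sharp limits and an exact width law for flow-coupled pulses in excitable media

Claude

*Autonomous unpublished manuscript*

**Abstract.** A pulse in a deformable tube drives a flow, and the flow displaces the chemical species that terminates the pulse. Misselwitz, Lafon, Julien and Alim added this effect to the FitzHugh–Nagumo model. They predicted, by formal expansion, that it changes the pulse width linearly and leaves the velocity unchanged. We treat their model rigorously, with cubic kinetics and without assuming weak advection. We find an interval of advection strengths in which pulses exist for slow recovery, and outside which none exists at any recovery rate. Throughout this interval we derive the limiting width. It is a nonlinear function of the advection strength, and its slope exceeds the earlier prediction by a factor of the order of the recovery time. The velocity has an explicit first-order dependence on advection. For sufficiently negative coupling it can lock to the velocity of the fluid.

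## I. Introduction

The FitzHugh–Nagumo (FHN) equations [1] reduce nerve conduction to a fast propagator and a slow controller. Their pulses consist of a front, an excited plateau, a back and a refractory tail. Casten, Cohen and Lagerstrom analysed this structure asymptotically [2], and Hastings [3] and Carpenter [4] proved that such pulses exist.

Mechanics has been added in several ways. A uniform drift of the controller can stop a pulse [5]. For a model in which deformation modifies the diffusion of the propagator, existence and stability of pulses are known, including pulses whose back starts at a fold of the nullcline [6,7]. Misselwitz et al. [8] instead let the gradient of the propagator advect the controller. With piecewise linear kinetics they obtained a velocity independent of the advection strength η and a width

$$\lambda\approx \frac{c(1-2a)}{b}-\frac{1-2a}{c}\,\eta , \tag{1}$$

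where b is the recovery rate. Their simulations, however, gave a slope that depends strongly on b, a much weaker response for negative η, and loss of the pulse at large η. Equation (1) does not account for these observations, and we know of no existence theorem for this model.

The derivation of Eq. (1) holds the controller constant across the back. At finite η, the constant quantity is the controller's *flux*. We show that this changes the width at leading order, and we determine the range of η that supports pulses. The existence proof adapts Hastings' method of shooting in the velocity [3,9]. The additional difficulty is a singular surface on which the fluid moves as fast as the pulse. Such "walls" are familiar from taxis-driven waves [10].

## II. Results

### A. FitzHugh–Nagumo model with an advected controller

We scale lengths by $\sqrt{D_u}$ in the model of Ref. [8], write η for $\eta/D_u$, and put $\varepsilon=b$ and $\beta=\gamma/b$. This gives

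$$u_t=u_{xx}+f(u)-v,\qquad v_t=\varepsilon(u-\beta v)-\eta\,(vu_x)_x, \tag{2}$$

with $f(u)=u(1-u)(u-a)$. We assume $0<a<1/2$ and monostability, $0\le\beta<4/(1-a)^2$. Then $g(u)=u-\beta f(u)$ has the sign of $u$.

Let $F(u)=\int_0^uf$ and $r=\sqrt{1-a+a^2}$. The local maximum of $f$ is $w_F=f(u_F)$, at $u_F=(1+a+r)/3$. For $0\le w\le w_F$, the roots of $f=w$ are $h_-(w)\le h_0(w)\le h_+(w)$.

A *pulse* is a nonzero classical solution depending on $\xi=x+ct$, with $c>0$ and $(u,u',v)\to0$ as $\xi\to\pm\infty$. Negative velocities follow by reflection. The *width* is the length of $\{u>1/2\}$. With $p=u'$,

$$p'=cp-f(u)+v,\qquad (\sigma v)'=\varepsilon(u-\beta v),\qquad \sigma=c+\eta p . \tag{3}$$

Here σ is the fluid velocity in the frame of the pulse, and $w=\sigma v/c$ is the normalised flux.

The thresholds are defined by the Nagumo equation $u''=cu'-f(u)$. It has the front $\varphi=(1+e^{-\xi/\sqrt2})^{-1}$ at $c_0=(1-2a)/\sqrt2$. For $0<c\le c_0$ we use two of its orbits.

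- $p=P_c(u)>0$ is the unstable manifold of the origin, followed until $p$ returns to zero. Its maximum is $M(c)$.
- $p=-Q_c(u)$, $0\le u\le a$, is the stable manifold of the origin. The maximum of $Q_c$ is $m(c)$.

It is classical that $P_c$ increases with $c$, that $P_{c_0}=u(1-u)/\sqrt2$, and that $P_c$ returns to zero at some $u<1$ exactly when $c<c_0$. Define

$$I(\eta)=\Big\{c\in(0,c_0):\ -\frac{c}{M(c)}<\eta<\frac{c}{m(c)}\Big\},\qquad c_*(\eta)=\sup I(\eta),$$

$$\eta_+=\frac{c_0}{m(c_0)},\qquad \eta_-=-\sup_{0<c\le c_0}\frac{c}{M(c)},\qquad \eta_s=-\frac{c_0}{M(c_0)}=-4(1-2a).$$

We show in Sec. II B that $c/m(c)$ is increasing. Hence $I(\eta)$ is nonempty exactly when $\eta_-<\eta<\eta_+$. Moreover, $c_*=c_0$ for $\eta_s<\eta<\eta_+$.

A *back of level* $w\in(0,w_F]$ is a continuous function $q\ge0$ on $[h_-(w),h_+(w)]$ that vanishes at both ends and satisfies $\eta q<c$ and

$$\big(q^2/2\big)_u=-cq-f(u)+\frac{cw}{c-\eta q}. \tag{4}$$

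**Theorem.**

**(i)** For every $\varepsilon>0$, the velocity of every pulse lies in $I(\eta)$. In particular, there is no pulse if $\eta\le\eta_-$ or $\eta\ge\eta_+$.

**(ii)** If $\eta_-<\eta<\eta_+$, then for all small ε there is a pulse whose propagator has one maximum and one minimum. Its velocity $c_\varepsilon$ tends to $c_*(\eta)$ as $\varepsilon\to0$.

**(iii)** For these η and $c=c_*(\eta)$, exactly one level $w_b(\eta)$ admits a back. The widths $\lambda_\varepsilon$ of the pulses in (ii) satisfy

$$\varepsilon\lambda_\varepsilon\to\Lambda(\eta)=c_*(\eta)\int_0^{w_b(\eta)}\frac{dw}{h_+(w)-\beta w}. \tag{5}$$

**(iv)** On $(\eta_s,\eta_+)$, the function Λ is continuous and nonincreasing, and $\Lambda\to0$ as $\eta\uparrow\eta_+$. It is analytic with $\Lambda'<0$ wherever $w_b<w_F$, which includes $[0,\eta_+)$. Its slope at zero is

$$\Lambda'(0)=-\frac{\sqrt2\,a(1-a)(2-a)(1-2a)}{3\,[\,9-\beta(2-a)(1-2a)\,]}. \tag{6}$$

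**(v)** On $(\eta_s,\eta_+)$, we have $c_\varepsilon=c_0-\varepsilon k(\eta)+o(\varepsilon)$. With $B$ the Beta function,

$$k(\eta)=\frac{2\sqrt2}{B(1+2a,3-2a)}\int_0^1\frac{u^{2a-1}(1-u)^{1-2a}\,|\ln(1-u)|}{1-2a+\eta u(1-u)}\,du . \tag{7}$$

**(vi)** The width saturates, $w_b=w_F$, whenever

$$\eta_s<\eta\le-\frac{27(r-1+2a)}{2(1+a)(2-a)}. \tag{8}$$

If $a\ge5/16$, then $\eta_-=\eta_s$. If $a\le1/4$, then $\eta_-<\eta_s$, and between these two values $c_*=|\eta|M(c_*)<c_0$.

### B. Pulse velocity confined by the flow at every recovery rate

Where $\sigma>0$, Eq. (3) is a smooth system for $(u,p,w)$. Its characteristic equation at the origin is $(\mu^2-c\mu-a)(c\mu+\varepsilon\beta)=\varepsilon$. The product of the roots is positive and the sum of their pairwise products is negative. So one root is positive, and the other two have negative real parts.

Let $\Gamma_c$ be the branch of the unstable manifold on which initially $u,p,v>0$. On intervals $(-\infty,R]$ it depends continuously on $(c,\varepsilon)$ while $\sigma>0$. This remains true at $\varepsilon=0$, where it is the Nagumo orbit.

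Two identities are used throughout. Substituting $v=p'-cp+f$ into the flux equation and integrating gives

$$\sigma v=\varepsilon\int_{-\infty}^{\xi}g(u)\,d\xi'+\varepsilon\beta(cu-p), \tag{9}$$

whatever the sign of σ. Differentiating $p'$ gives, for $\sigma>0$,

$$p''=\Big(c-\frac{\eta v+\varepsilon\beta}{\sigma}\Big)p'+\Big(\frac{\varepsilon\beta c}{\sigma}-f'(u)\Big)p+\frac{\varepsilon g(u)}{\sigma}. \tag{10}$$

The sign of $p''$ at $p'=0$ shows that the sets

$$\mathcal C_-=\{u<0,\ p<0,\ p'<0\},\qquad \mathcal C_+=\{u\ge u_F,\ p>0,\ p'>0\}$$

are forward invariant while $\sigma>0$.

*Proof of (i).* Suppose a pulse left the origin with $u<0$. At the first zero of $p$ we would have $v=p'+f(u)>0$, whereas Eq. (9) gives $v<0$. So the pulse starts along $\Gamma_c$. Let $\hat\xi$ be the first zero of $p$ and let $\hat u=u(\hat\xi)$. We call $(-\infty,\hat\xi]$ the *rise*.

We claim that $\sigma>0$ on the rise. This is clear for $\eta\ge0$. For $\eta<0$, Eq. (9) shows that any zero of σ satisfies $\int g+\beta cu=\beta c/|\eta|$. The left side increases strictly, so there is at most one zero. Since $\sigma=c$ at both ends of the rise, that zero is a minimum, and $p'=0$ there. Equation (3) then gives $u=\beta v$ and $v=f-cp$. Thus $g+\beta cp=0$, which is impossible.

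Next, $w'=\varepsilon u/c-\varepsilon\beta w/\sigma$, so $v>0$ as long as $u>0$ and $\sigma>0$. Hence $f(\hat u)\ge v>0$, and $a<\hat u<1$. On the rise $pp_u=cp-f+v$. So $p$ starts above $P_c$ and cannot cross it. Therefore $P_c$ vanishes before $u=1$, which gives $c<c_0$. For $\eta<0$ we also get $|\eta|M(c)\le|\eta|\max p<c$.

Now let $\eta>0$. The right side of Eq. (9) is positive when $p<0$ and $u$ has been positive so far. So σ cannot vanish up to the first zero $\xi_0$ of $u$. This zero exists, since otherwise Eq. (9) fails as $\xi\to\infty$.

Before $\xi_0$, every critical point with $u<a$ has $p'=v-f>0$. Thus $u$ falls monotonically on its last passage from $a$ to $0$. On this passage $q=-p$ satisfies

$$\big(q^2/2-Q_c^2/2\big)_u=v-c(q-Q_c). \tag{11}$$

The right side is positive wherever $q\le Q_c$. If $q\le Q_c$ at some point of $(0,a)$, integrating towards $u=0$ would give $q(0)^2<0$. Hence $q>Q_c$, and $\eta m(c)\le\eta\max q<c$. ∎

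For $c'<c$, the same comparison applies to $q=Q_{c'}$ with $v=(c-c')Q_{c'}$. It shows that $m$ is nonincreasing, so $c/m(c)$ is increasing.

### C. Pulse generation throughout the admissible range

Fix $\eta\in(\eta_-,\eta_+)$ and $\underline c\in I(\eta)$, and let $c\in J=[\underline c,c_0]$. Constants $C$ do not depend on $c\in J$ or on small ε. We follow $\Gamma_c$ inside $\{\sigma>0\}$, with $\xi=0$ where first $u=a$.

If $\hat\xi$ exists and is a simple zero of $p$, the *descent* runs from $\hat\xi$ to the next point $\xi_e$ at which $p=0$ or $u=0$. Put

$$G(\xi)=\frac{\varepsilon}{c}\int_{-\infty}^\xi g(u)\,d\xi'.$$

On the rise, $p^2/2+F(u)=\int_0^u(cp+v)\,du>0$. So $p\ge\sqrt{-2F}$ where $F<0$, and $F(\hat u)\ge1/C$.

**Lemma 1.** If $\hat\xi$ exists and is simple, the orbit reaches $\xi_e$, and $\xi_e\le C/\varepsilon$. Up to $\xi_e$,
$$|p|\le C,\qquad 0<w\le C,\qquad w=G+O(\varepsilon),\qquad \sigma\ge\varepsilon/C.$$
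On the descent, $\varepsilon/C\le v\le C$ and $\sigma\ge w/C$.

*Proof.* On both the rise and the descent, $p^2/2=\int_u^{\hat u}(f-cp-v)\,du\le w_F+c\max|p|$. So $p$ is bounded, and Eq. (9) gives $w=G+O(\varepsilon)$.

At the peak $w\le w_F$, and this bounds $G$ on the rise. On the descent $v\ge w/C$, so a large $w$ forces $p'\ge1$. Since $p$ is bounded, this can last only a bounded time. As $w'\le\varepsilon/c$, we get $w\le C$.

For $\eta\le0$ we have $v\le w$ on the descent. For $\eta>0$, a large $v$ gives $p'\ge1$ and $\sigma v'\le\varepsilon-\eta v<0$. In both cases $v\le C$, so $\sigma=cw/v\ge w/C$. Equation (9) also gives $w\ge G\ge\varepsilon/C$ on the descent, and hence $v\ge\varepsilon/C$.

On the rise, σ needs a lower bound only for $\eta<0$. At the maximum of $p$, Eq. (10) gives $\varepsilon g(u)\le\sigma f'(u)p$. Then $f'(u)>0$, so $g(u)\ge1/C$ and $\sigma\ge\varepsilon/C$.

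Finally, $G\le C$ bounds the time spent in $u\ge a$ by $C/\varepsilon$. On the rest of the descent $(p-cu)'=v-f\ge\varepsilon/C$, which gives the same bound. ∎

**Lemma 2.** Fix $\theta<1$. For small ε, if $\hat\xi$ exists and $\hat u\le\theta$, then $\hat\xi$ is simple and $w(\hat\xi)=O(\varepsilon)$.

*Proof.* Choose $u_1>a$ with $F(u_1)<0$. Since $p\ge\sqrt{-2F}$, we have $w=O(\varepsilon)$ when $u=u_1$. Let $f_1>0$ be the minimum of $f$ on $[u_1,\theta]$. Choose δ with $c\delta\le f_1/4$ and such that $0\le p\le\delta$ implies $\sigma\ge c/2$.

The orbit has $p>\delta$ for a time at most $1/\delta$. While $p\le\delta$ and $w\le f_1/4$, we have $p'\le-f_1/4$. Since $w'\le\varepsilon/c$, it follows that $p$ crosses zero transversally within a bounded time. ∎

Let $S$ be the set of $c\in J$ for which $\hat\xi$ is simple and the descent ends with $u=0$ and $p<0$. For $c\in S$ we write $\xi_0=\xi_e$. The set $S$ is open in $J$, and $c_0\notin S$ by the comparison with $P_c$.

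After $\xi_0$ we follow $z=p+Lu$, where $L>0$ is a small constant chosen below. Let $\mathcal D\subset S$ consist of those $c$ whose orbit enters $\mathcal C_-$ while $z<0$. Let $\mathcal U\subset S$ consist of those for which $z$ reaches zero.

**Lemma 3.** For suitable $L$ and small ε, the sets $\mathcal D$ and $\mathcal U$ are open and disjoint. For $c\in S\setminus\mathcal D$, the slope $p$ increases from $p(\xi_0)$ to zero with $p'\ge0$. Every $c\in S\setminus(\mathcal D\cup\mathcal U)$ gives a pulse with one maximum and one minimum.

*Proof.* The set $\mathcal D$ is open, and it is disjoint from $\mathcal U$ because $\mathcal C_-$ is invariant.

Let $c\in S\setminus\mathcal D$, and follow the orbit up to the first zero of $z$, if there is one. Since $(e^{L\xi}u)'=e^{L\xi}z$, we have $u<0$. Hence $w\le w(\xi_0)\le C$.

While $p<0$ we have $p'\ge0$, so σ stays away from zero. If $p$ stayed negative forever, Eq. (9) would eventually make $v<0$, and then $p'<0$. So $p$ has a zero $\xi_1$. By Eq. (10), any zero of $p$ with $p'\le0$ leads into $\mathcal C_-$. Therefore $\xi_1$ is simple and is the only further zero.

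At $\xi_1$ we have $f(u)\le w\le C$. Hence $u\ge-K$, with $K$ independent of ε and $L$. Choose $L\le1$ with $|\eta|LK\le\underline c/2$. After $\xi_1$ we then have $0<p\le L|u|$ and $c/2\le\sigma\le3c/2$.

Suppose that $z=z'=0$ at the first zero of $z$. There $p=L|u|$ and $p'=-Lp$, and $v=f-(L+c)p$ is bounded. Use $-f'\ge a$ and $|g|\le C|u|$ in Eq. (10). This gives

$$z''\ge p\,(a-CL-C\varepsilon/L)>0$$

if first $L$ and then ε is small. That contradicts $z<0$ at earlier times. So the zero is transversal, and $\mathcal U$ is open.

If $z$ never vanishes, the orbit is global and $u$ increases to a limit. If $\int g$ diverged, Eq. (9) would give $p'\to-\infty$. So $u\to0$, then $p\to0$, and $w$ converges. Its limit is also the limit of $p'$, and must be zero. ∎

We now pass to the limit along descents. Take $\varepsilon_n\to0$ and $c_n\to c$ with $\eta m(c)<c$, and orbits whose first zero of $p$ is simple. Regard $p^2/2$ and $G$ as functions of $u$ on the descent.

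By Lemma 1, the former are uniformly Lipschitz and the latter are monotone and bounded. Pass to a subsequence, using the Arzelà–Ascoli and Helly theorems. The $u$-intervals converge to some $[u_e,\hat u]$. On it, $p^2/2\to y=q^2/2$ uniformly, and $w\to\bar w$ pointwise, with $\bar w\ge0$ nonincreasing. We have $y(\hat u)=0$ and

$$y_u=-cq-f+\frac{c\bar w}{c-\eta q}\quad\text{a.e. where }\eta q<c. \tag{12}$$

Compact intervals on which $y>0$ are crossed in bounded time. So $\bar w$ is locally constant on $\{y>0\}$.

**Lemma 4.**

(a) If $\bar w=0$ on $(\alpha,\hat u)$, with $u_e\le\alpha<\hat u$, then $y(\alpha)>0$.

(b) If $u_e=0$, $y(0)>0$ and $\bar w(0^+)=0$, then $c_n\in\mathcal D$ for large $n$.

(c) If $\hat u<1$, then $c_n\in\mathcal D$ for large $n$.

*Proof.* (a) Suppose $y(\alpha)=0$. As long as $\eta q<c$, we have $y_u=-cq-f$. Comparison gives $q\le Q_c$ for $u\le a$, and $y$ is nonincreasing for $u\ge a$. So $q\le m(c)$, and the condition $\eta q<c$ never fails. Then $(y+F)_u\le0$, which gives $F(\hat u)\le F(\alpha)$. This is false, because $F(\hat u)>0$, $F\le0$ on $[0,a]$, and $F$ increases on $[a,1]$.

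(b) Here $c_n\in S$ and $w(\xi_0)\to0$. If $c_n\notin\mathcal D$, Lemma 3 shows that $p$ passes through a fixed small value $-\delta$ with $p'\ge0$. There $v=p'-c_np+f\ge c_n\delta$. But also $v\le2w\le2w(\xi_0)\to0$, a contradiction.

(c) By Lemma 2, the descent initially follows the Nagumo orbit through $(\hat u,0)$. So $y>0$ and $\bar w=0$ just below $\hat u$. By (a), this component of $\{y>0\}$ cannot end at a zero of $y$. It therefore reaches $u_e$, with $y(u_e)>0$. The descents must then end at $u=0$, and (b) applies. ∎

*Proof of (ii).* Take any $c_1\in I(\eta)\cap J$. The Nagumo rise at $c_1$ has σ bounded below by a positive constant, and it ends transversally at some $u<1$. By continuous dependence and Lemma 4(c), $c_1\in\mathcal D$ for small ε.

Fix such an ε. Let $c^\dagger\notin S$ be the right end of the component of $S$ containing $c_1$, and let $c_n\uparrow c^\dagger$. By Lemma 1, the orbit pieces on $[0,\xi_0]$ have bounded duration and stay in a compact subset of $\{\sigma>0\}$.

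Along a subsequence they converge to a piece of $\Gamma_{c^\dagger}$. This piece has $p\ge0$ up to some point $\xi'$, and $p\le0$ from $\xi'$ to a point $\xi_0$ where $u=0$. On $[\xi',\xi_0]$ we have $v\ge\varepsilon/C$. So $u$ cannot vanish on an interval, and $u>0$ before $\xi_0$.

By Eq. (10), a double zero of $p$ with $u>0$ has $p''>0$. Hence $\xi'$ is a simple zero, and $p<0$ on $(\xi',\xi_0)$. A first zero before $\xi'$ would be double. By Lemma 2 it would have $u>u_F$, so the orbit would enter $\mathcal C_+$ and never turn. Thus there is no such zero.

Since $c^\dagger\notin S$, we conclude that $p(\xi_0)=0$. Then $z(\xi_0)=0$ and $z'(\xi_0)=v>0$, so $c_n\in\mathcal U$ for large $n$. The disjoint open sets $\mathcal D$ and $\mathcal U$ both meet the interval $[c_1,c_n]\subset S$, so they cannot cover it. Lemma 3 now gives a pulse.

By (i), its velocity lies in $(c_1,c_*]$. Letting $c_1\uparrow c_*$ sufficiently slowly as $\varepsilon\to0$ completes the proof. ∎

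### D. Pulse width set by the controller flux through the back

**Lemma 5.** A back is positive in the interior of its interval. If backs of levels $w_1,w_2$ exist for the same $c$ and for $\eta_1\le\eta_2$, then $w_2\le w_1$. In particular, the level is unique for given $(c,\eta)$.

*Proof.* Let $y=q^2/2$. At an interior zero $y_u=0$, so $u=h_0(w)$ and $w<w_F$. Near this point

$$y_u=w-f(u)-(c-\eta w/c)\,q+O(y).$$

If $c-\eta w/c\ge0$, Grönwall's inequality gives $y<0$ just to the right. Otherwise it gives $y<0$ just to the left. Both are impossible.

Now suppose $w_1<w_2$. Then $y_2>y_1=0$ at $h_-(w_1)$, and $y_1>y_2=0$ at $h_+(w_2)$. But Eq. (4) gives $(y_2-y_1)_u>0$ wherever $y_1=y_2$. This is a contradiction. ∎

*Proof of (iii).* Apply the limit construction of Sec. II C to the pulses of (ii). Then $c=c_*$ and $u_e=0$. Lemma 4(c) gives $\hat u=1$. Since $w\le f(u)$ at the peak, $G(\hat\xi)\to0$.

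*The plateau.* Let $Z$ be the zero set of $y$ in $(0,1]$. At an interior point $u\in Z$, Eq. (12) and $y\ge0$ require

$$\bar w(u^-)\le f(u)\le\bar w(u^+).$$

Since $\bar w$ is nonincreasing, both inequalities are equalities. In the same way $\bar w(1^-)=0$. So $\bar w$ is continuous, equals $f$ on $Z$, and is constant on each complementary interval.

As $f$ is injective on $[u_F,1]$, the set $Z\cap[u_F,1]$ is an interval $[u_*,1]$. As $f$ is negative on $(0,a)$ and increasing on $[a,u_F]$, the set $Z$ has at most one point below $u_F$. Therefore

$$\bar w=f\ \text{ on }[u_*,1],\qquad \bar w=w_*:=f(u_*)\ \text{ on }(0,u_*]. \tag{13}$$

Lemma 4(a) and (b) exclude $w_*=0$. Lemma 1 then gives $\eta q<c$ on $[0,u_*]$.

*The back.* Along a further subsequence, the orbits after $\xi_0$ converge to a solution of Eq. (3) with $\varepsilon=0$ and constant flux $w^0\ge w_*$. This solution has $z\le0$ and $u\ge-K$. It also has $p'\ge0$ while $p<0$.

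Suppose its slope $p$ vanished at $\xi_0$ or later. Then $p'>0$ at that point, since the point is not an equilibrium. By Eq. (10), $p'$ would stay positive while $u\le0$. So $z$ would become positive, which is excluded.

Hence $y(0)>0$, which gives $w^0=w_*$, and the solution decreases to $h_-(w_*)$. Joining it to $q$ on $[0,u_*]$ gives a back of level $w_*$. By Lemma 5, $w_*=w_b(\eta)$ does not depend on the subsequence.

*The width.* We have $\varepsilon\,d\xi=c\,dG/g(u)$. The rise contributes at most $CG(\hat\xi)\to0$ to $\varepsilon\lambda_\varepsilon$. By Eq. (13), the contribution of the descent tends to

$$c_*\int_{1/2}^1\frac{|d\bar w|}{g(u)}=c_*\int_0^{w_b}\frac{dw}{g(h_+(w))}.$$

This is Eq. (5). ∎

### E. Pulse width decreases nonlinearly with advection strength

*Proof of (iv).* Here $c=c_0$, so Lemma 5 shows that $w_b$ is nonincreasing.

Consider backs whose advection strengths converge and whose levels tend to a positive limit. They are uniformly bounded, as in Lemma 1. At the maximum of $q$ we have $cw/(c-\eta q)=cq+f\le C$. So the denominators stay away from zero, and a subsequence converges to a back. With uniqueness, this proves continuity. At $\eta_+$ no back exists, because Eq. (11) would give $\eta_+\max q\ge\eta_+m(c_0)=c_0$. Hence $w_b\to0$ as $\eta\uparrow\eta_+$.

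If $w_b<w_F$, the back connects two saddles of the planar system

$$u'=p,\qquad p'=H:=cp-f(u)+cw/\sigma.$$

By Melnikov's formula [11], the derivative of the splitting with respect to a parameter $s$ is a fixed nonzero multiple of

$$\int \exp\Big(-\int_0^\xi H_p\Big)\,p\,H_s\,d\xi .$$

Along the back, $p<0$, $H_w=c/\sigma>0$ and $H_\eta=-cwp/\sigma^2>0$. The implicit function theorem shows that $w_b$ is analytic, with $w_b'<0$.

At $\eta=0$ the back is $u=2(1+a)/3-\varphi$, at the level

$$w_0=\tfrac{2}{27}(1+a)(2-a)(1-2a)<w_F.$$

Using $e^{-c_0\xi}=((1-\varphi)/\varphi)^{1-2a}$, we find

$$w_b'(0)=-\frac{w_0}{c_0}\frac{\int e^{-c_0\xi}\varphi'^2\,d\xi}{\int e^{-c_0\xi}\varphi'\,d\xi}=-\frac{w_0}{\sqrt2c_0}\frac{B(1+2a,3-2a)}{B(2a,2-2a)}=-\frac{2a(1-a)}{3(1-2a)}\,w_0 .$$

Inserting this and $h_+(w_0)=2(1+a)/3$ into Eq. (5) gives Eq. (6). ∎

In the original units the limiting width is $\sqrt{D_u}\,\Lambda(\eta/D_u)/b$. Its slope in η is proportional to $1/b$, whereas the slope in Eq. (1) does not depend on $b$. The reason is that positive advection compresses the controller in the back to $v=cw/\sigma>w$. The plateau therefore ends at a lower controller level, and the resulting change in its length is of order $1/b$.

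### F. Pulse velocity affected at first order in the recovery rate

*Proof of (v).* Translate the pulse so that $u(0)=1/2$ on the rise. The deviation $d=p-u(1-u)/\sqrt2$ satisfies the exact linear equation

$$d'=\sqrt2(u-a)\,d+(c-c_0)p+v . \tag{14}$$

Let $\rho=\exp(-\sqrt2\int_0^\xi(u-a))$ and $T=\delta/\varepsilon$, where δ is so small that $G(T)<w_b/2$. By Eq. (13), $u\ge1/2$ on $[0,T]$, and $p\to0$ uniformly on the part of the descent before $T$.

Since $\eta>\eta_s$, we have $\inf(c_0+\eta\varphi')>0$. So the orbit converges to the Nagumo front on every interval $(-\infty,R]$. On the rest of the rise, $p^2/2\le\int_u^1f$ is small when $R$ is large. It follows that, on $(-\infty,T]$,

$$\sigma\ge1/C,\qquad \rho\le Ce^{-|\xi|/C},\qquad 0<v/\varepsilon\le C(1+|\xi|).$$

Multiply Eq. (14) by ρ and integrate up to $T$. This gives

$$(c_0-c)\int_{-\infty}^T\rho p\,d\xi=\int_{-\infty}^T\rho v\,d\xi+O(e^{-1/(C\varepsilon)}).$$

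Pointwise in ξ,

$$\rho\to4\varphi^{2a}(1-\varphi)^{2-2a},\qquad \frac v\varepsilon\to\frac{\int_{-\infty}^\xi\varphi}{c_0+\eta\varphi'}=\frac{\sqrt2\,|\ln(1-\varphi)|}{c_0+\eta\varphi'} .$$

Dominated convergence and the substitution $u=\varphi(\xi)$ give Eq. (7). ∎

The coefficient $k$ is positive and strictly decreasing, and it diverges as $\eta\downarrow\eta_s$. Thus the first-order velocity increases with η. This is the sign of the small drift reported in Ref. [8].

### G. Saturation and velocity locking for negative coupling

*Proof of (vi): saturation.* Assume Eq. (8), and suppose that $w=w_b<w_F$. By monotonicity $w\ge w_0$. The difference $h_+-h_-$ equals 1 at $w_0$ and decreases beyond it. So the parabola

$$q_0=(u-h_-)(h_+-u)/\sqrt2$$

is at most $1/(4\sqrt2)$. It solves $(q^2/2)_u=w-f-\kappa q$ with the constant coefficient

$$\kappa=(3h_0-1-a)/\sqrt2<r/\sqrt2.$$

The back solves the same equation with $\kappa=c_0+|\eta|w/(c_0+|\eta|q)$. For $q\le1/(4\sqrt2)$ we have $|\eta|q<c_0$. The coefficient of the back then exceeds $c_0+|\eta|w_0/(2c_0)$, which is at least $r/\sqrt2$ by Eq. (8).

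The absolute slope μ at the end $h_\pm$ is the positive root of $\mu^2\mp\kappa\mu+f'(h_\pm)=0$. Hence $q<q_0$ near $h_-$ and $q>q_0$ near $h_+$. But $(q^2-q_0^2)_u<0$ at every interior crossing, a contradiction.

*The case $a\ge5/16$.* Here $F\le0$ on $[0,1/2]$. For $c<c_0$, put $\tilde P=(c/c_0)P_{c_0}$. Then $P_c>\tilde P$ near $u=0$, and

$$\tfrac12(P_c^2-\tilde P^2)=c\int_0^u(P_c-\tilde P)\,du-(1-c^2/c_0^2)F .$$

So the two curves cannot meet on $(0,1/2]$. Therefore $c/M(c)<c_0/M(c_0)$, and $\eta_-=\eta_s$.

*The case $a\le1/4$.* Equation (14) with $v=0$ gives $M'(c_0)=4\int_0^{1/2}u^{2a}(1-u)^{2-2a}\,du$. Hence

$$\frac{c_0M'(c_0)}{M(c_0)}=16(1-2a)\int_0^{1/2}u^{2a}(1-u)^{2-2a}\,du .$$

The right side decreases with $a$, and at $a=1/4$ it equals $\pi/4+1/3>1$. So $c/M(c)$ is strictly decreasing at $c_0$, and $\eta_-<\eta_s$. For $\eta_-<\eta<\eta_s$, continuity of $M$ gives $c_*<c_0$ and $c_*=|\eta|M(c_*)$. ∎

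In this last regime, Sec. II B gives $|\eta|M(c_\varepsilon)\le|\eta|\max p<c_\varepsilon$ on the rise. The pulse therefore travels asymptotically at the largest fluid velocity in its own front. By (i), no pulse retains the velocity $c_0$.

For the value $a=0.02$ used in Ref. [8], Eq. (8) gives saturation on $-3.84<\eta\le-0.21$ in scaled units. This agrees qualitatively with the weak response to negative coupling found there.

## III. Conclusion

The flow-coupled FHN model supports pulses for slow recovery exactly when $\eta_-<\eta<\eta_+$. Both thresholds are determined by the Nagumo phase plane. Advection controls the width through the controller flux in the back, and the resulting law, Eq. (5), replaces the linear prediction of Eq. (1). Control of the width at fixed leading-order velocity holds for $\eta_s<\eta<\eta_+$. Below $\eta_s$, the velocity of any remaining pulse is limited by the flow.

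We have not proved stability or uniqueness of these pulses, and the velocity-locked pulses in particular may be unstable. The existence theorem also gives no explicit bound on ε, so our comparison with the simulations of Ref. [8] is qualitative.
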